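\documentclass[a4paper,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage[margin=1in]{geometry}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cB}{\mathcal{B}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\rot}{rot}
\title[One-component criteria beyond the $L^2$ scale]{On one-component Serrin criteria beyond the $L^2$ scale for the Navier-Stokes equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
We prove three scaling invariant regularity criteria for the Navier-Stokes equations. They bear on one component of the velocity and, for suitable weak solutions, are local in space.
The first weakens the assumption $u^3\in L^2W^{2,\frac32}$ of \cite{Levy} to $u^3\in L^2B^1_{3,2}$.
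The second covers $\nabla u^3\in L^pL^q$ for $\frac2p+\frac3q=2$ and $2<q<3$.
The third replaces the Lorentz space $L^{p,1}L^q$ of \cite{WWZ} by $L^{p,\frac q{q-1}}L^q$.
The method is to measure the energy modulo gradients, against a Gaussian weight in the vertical variable, which removes the pressure.
For the first two criteria, this energy is coupled with an $L^r$ estimate on the vertical vorticity.
\end{abstract}
\maketitle

\section{Presentation of the problem}

We study the incompressible Navier-Stokes equations
\begin{equation}\label{NS}
\partial_t u+u\cdot\nabla u-\Delta u=-\nabla\pi,\qquad \dv u=0,
\end{equation}
for a velocity $u=(u^1,u^2,u^3)$ defined on $\mathbb X^3$, where $\mathbb X$ is $\R$ or $\mathbb T$, or on an open set $D\subset\R^3$.
By a \emph{Leray solution} we mean, as in \cite{Leray}, a weak solution on $\mathbb X^3$ with finite energy and dissipation which satisfies the energy inequality from the initial time and from almost every later time.
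A \emph{suitable} weak solution \cite{CKN,Lin} lies locally in $L^\infty L^2\cap L^2H^1$, has its pressure in $L^{3/2}_{loc}$ and satisfies the local energy inequality.
Every divergence free datum in $L^2$ generates a Leray solution which is suitable.
A point is \emph{regular} if $u$ is bounded in a neighbourhood of it. All the space derivatives of $u$ are then bounded near that point \cite{Serrin}.

The Serrin criterion gives regularity when $u\in L^pL^q$ with $\frac2p+\frac3q=1$.
Whether it is enough to assume this on $u^3$ alone is an open question, recorded in \cite{Neustupa}.
Two families of scaling invariant results approach it.

The first was initiated by Chemin and Zhang \cite{CZ}, who assume $u^3\in L^p\dot H^{\frac12+\frac2p}$.
All exponents $2\le p<\infty$ are covered by \cite{CZ,CZZ,HLLZ}, and the condition $\nabla u^3\in L^4L^2$ is due to Wolf \cite{Wolf1}.
The Sobolev space has recently been enlarged to $\dot B^{\frac12+\frac2p}_{2,\infty}$, by Luo, Yin and Zheng \cite{LYZ} for $p>2$ and by Guo, Xiong and Zhao \cite{GXZ} for $p=2$.
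L\'evy \cite{Levy} gave a criterion which is local in space, namely $u^3\in L^2W^{2,\frac32}(D)$.
In all these works, the integrability exponent in space is at most $2$.

The second family rests on local energy estimates.
Chae and Wolf \cite{CW} treated $u^3\in L^pL^q$ with $\frac2p+\frac3q<1$.
On the critical line, Wang, Wu and Zhang \cite{WWZ} assume $u^3\in L^{p,1}L^q$, and Guo, Wang and Xiong \cite{GWX} assume $u^3\in\widetilde L^p\dot B^0_{q,1}$.
Here $q$ is large, but an $\ell^1$ summability over the scales is required.
For criteria with an additional scaling invariant bound on the whole velocity, see \cite{KN} and the references therein.

We go further in both directions. For a bounded time interval $I$, let $\mathcal K(I)$ be one of the following scaling invariant spaces, where $q'=\frac q{q-1}$.
\begin{itemize}
\item[(A)] $L^2(I,B^1_{3,2})$.
\item[(B)] $L^p(I,B^{\sigma}_{q,\infty})$, with $2<p<4$, \ $2<q\le3$, \ $\frac2p+\frac1q>1$ \ and \ $\sigma=\frac3q+\frac2p-1$.
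\item[(C)] $L^{p,q'}(I,L^q)$, with $3<q<\infty$ and $\frac2p+\frac3q=1$.
\end{itemize}

\begin{theorem}\label{ThGlobal}
Let $u$ be a Leray solution on $\R_+\times\mathbb X^3$ such that $u^3\in\mathcal K(]T_1,T_2[)$.
Then $u$ is smooth in time and space on $]T_1,T_2[\times\mathbb X^3$.
\end{theorem}

\begin{theorem}\label{ThLocal}
Let $(u,\pi)$ be a suitable weak solution on $]T_1,T_2[\times D$.
Assume that $\chi u^3\in\mathcal K(]T_1,T_2[)$ for every $\chi\in\mathcal C^\infty_c(D)$.
Then every point of $]T_1,T_2[\times D$ is regular.
\end{theorem}

Since $W^{1,q}\hookrightarrow B^1_{q,\infty}$, case (B) has the following consequence.

\begin{corollary}\label{Cor}
The conclusions of both theorems hold if $\nabla u^3$ belongs to $L^p(]T_1,T_2[,L^q)$, on $\mathbb X^3$ or on $D$ respectively, with $\frac2p+\frac3q=2$ and $2<q<3$.
\end{corollary}

The embeddings $W^{2,\frac32}\hookrightarrow H^{\frac32}\hookrightarrow B^1_{3,2}$ are strict.
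Thus (A) weakens the assumptions of \cite{Levy} and of the case $p=2$ of \cite{HLLZ}; it is not comparable with \cite{GXZ}.
For each $2<p<4$, the space (B) strictly contains that of \cite{LYZ}. For $2<p<3$, one may take $L^pB^{2/p}_{3,\infty}$.
To our knowledge, Corollary \ref{Cor} was known only for $q\le2$.
Finally, (C) strictly contains the space of \cite{WWZ}, because $q'>1$.

These results have limits.
The question of \cite{Neustupa} amounts to replacing $q'$ by $p$ in (C), and we do not settle it.
We do not reach $p\ge4$ in (B), nor $q=3$ in Corollary \ref{Cor}.
Theorem \ref{ThLocal} uses the local energy inequality, which is not assumed in \cite{Levy}, and it asserts no smoothness in time.

\section{Overview of the proof}

Following Chae and Wolf \cite{CW}, we weight the energy by a backward heat kernel $\Phi$ in the variable $x_3$ alone.
This energy is scaling invariant, and each flux term contains a factor $u^3$.
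The pressure, however, is nonlocal. It involves heights at which $\Phi$ is tiny, so that its flux cannot be absorbed directly by the weighted dissipation.
We therefore work with
$$
\cE:=\min_{\rot Q=0}\int\Phi\,|u-Q|^2dx .
$$
The minimising field $z=u-Q$ has the same vorticity as $u$ and satisfies $\dv(\Phi z)=0$.
Testing the equation against $\Phi z$ thus eliminates the pressure.
The idea of subtracting a gradient is in the spirit of Wolf's local pressure projection \cite{Wolf2}.
For our weight, $Q$ depends on $u^3$ only, through the resolvent of an Ornstein-Uhlenbeck operator.

We then split $z$ into a two-dimensional field $z_0$, which is the vertical average of $(z^1,z^2)$, and a remainder $\tilde z$.
The remainder satisfies a Poincar\'e inequality and is handled as in the usual Serrin criterion.
The average only satisfies two-dimensional Gagliardo-Nirenberg inequalities, and these lead to the index $q'$ in (C).

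In cases (A) and (B), we gain more from the equation on the vertical vorticity $\omega$.
As in \cite{CZ,Levy}, we estimate $\omega$ in $L^r$ with $r<2$, here with the weight $\Phi$.
The stretching term is paid for by the dissipation of $\cE$, rather than by that of $\omega$ alone, and this is what allows $q>2$.
In return, $\omega$ controls $z_0$ in $L^q$, which restores the three-dimensional Sobolev inequality for $z$.
The two estimates together close by Gr\"onwall's or Osgood's lemma.

We first carry this out for a compactly supported flow with an exterior force.
The local case is reduced to that one by partial regularity.

\section{Notations}

We write $x=(x_h,x_3)$ and $u=(u^h,u^3)$. The operators $\nabla_h$, $\dv_h$, $\Delta_h$ act on $x_h$, and $\rot_hu:=\partial_1u^2-\partial_2u^1$.
For $i,j\in\{1,2\}$, the operator $A_{i,j}:=\partial_i\partial_j\Delta_h^{-1}$ is bounded on $L^a(\R^2)$ and $L^a(\R^3)$ for $1<a<\infty$.
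We let $\mathbb Q_h:=\nabla_h\Delta_h^{-1}\dv_h$ and $\mathbb P_h:=\mathrm{Id}-\mathbb Q_h$.
The norm $\|\cdot\|_a$ is that of $L^a(\R^2)$ for functions of $x_h$, and that of $L^a(\R^3)$ otherwise.
Signed powers are denoted by $[w]^\alpha:=|w|^{\alpha-1}w$.
For the dyadic operators $\dot\Delta_j$, $\dot S_j$, $\Delta_j$ and for Besov spaces, we follow \cite{BCD}.

Let $\gamma(x_3):=(2\pi)^{-1/2}e^{-x_3^2/2}$ and $L^a_\gamma:=L^a(\R^3,\gamma\,dx)$.
The norm and the scalar product of $L^2_\gamma$ are $\|\cdot\|_\gamma$ and $\langle\cdot,\cdot\rangle_\gamma$, and $\overline\varphi(x_h):=\int\varphi\,\gamma\,dx_3$.
We shall use the Gaussian Poincar\'e inequality and an identity obtained by integration by parts,
\begin{equation}\label{Gauss}
\|\varphi-\overline\varphi\|_\gamma\le\|\partial_3\varphi\|_\gamma,\qquad
\|(x_3-\partial_3)\varphi\|_\gamma^2=\|\varphi\|_\gamma^2+\|\partial_3\varphi\|_\gamma^2 .
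\end{equation}
The latter implies
\begin{equation}\label{Hardy}
\|x_3\varphi\|_\gamma+\|\gamma^{1/2}\varphi\|_{H^1}\lesssim\|\varphi\|_\gamma+\|\nabla\varphi\|_\gamma .
\end{equation}

The Ornstein-Uhlenbeck operator is $L:=\Delta-x_3\partial_3$.
Mehler's formula reads $e^{\theta L}\varphi(x)=(K_\theta*\varphi)(x_h,e^{-\theta}x_3)$, where $K_\theta$ is a Gaussian probability density.
Hence $e^{\theta L}$ has norm at most $e^{\theta/a}$ on $L^a(\R^3)$.
For $k\ge1$, the resolvent $(k-L)^{-1}=\int_0^\infty e^{-k\theta}e^{\theta L}d\theta$ is thus bounded on $L^a(\R^3)$ for $a>1$.
It commutes with $\nabla_h$ and satisfies
\begin{equation}\label{Commut}
\partial_3(k-L)^{-1}=(k+1-L)^{-1}\partial_3 ,
\end{equation}
so that it is also bounded on every $H^n(\R^3)$. For $W$ in the Schwartz class, we set
$$
\cS W:=-(1-L)^{-1}\Delta W,\qquad
h[W]:=|W|+|\cS W|+\sum_{i,j}\big(|A_{i,j}W|+|A_{i,j}\cS W|\big).
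$$
Finally, a function $\varphi$ is \emph{admissible} if $(1+x_3^2)^{-1/2}\varphi$ belongs to $H^n(\R^3)$ for all $n$.
Admissibility justifies the integrations by parts against $\gamma$ performed below.

\section{Preliminary lemmas}

The first lemma is essentially dual to the description of the domain of $L$ in \cite{MPRS}. We include the short argument.

\begin{lemma}\label{LemOU}
For $1<a<\infty$, we have $\|h[W]\|_a\lesssim\|W\|_a$. Moreover, $\|h[W]\|_\infty\lesssim\|W\|_{\dot B^{1/2}_{6,1}}$.
\end{lemma}

\begin{proof}
Let $k\in\{1,2\}$ and $\psi\in\mathcal C^\infty_c$, and let $\varphi$ be the image of $\psi$ by the adjoint of $(k-L)^{-1}$ for the Lebesgue measure.
Then $\|\varphi\|_{a'}\lesssim\|\psi\|_{a'}$ and $(k-1)\varphi-\Delta\varphi-x_3\partial_3\varphi=\psi$.
The function $V(\theta,x):=\varphi(x_h,e^{-\theta}x_3)$ solves
$$
\partial_\theta V-\Delta_hV-e^{2\theta}\partial_3^2V=\big(\psi-(k-1)\varphi\big)(x_h,e^{-\theta}x_3).
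$$
This equation is uniformly parabolic for $0\le\theta\le1$.
The maximal $L^{a'}$ regularity estimate \cite[Chapter IV]{LSU}, applied to $\theta V$, gives $\|\nabla^2\varphi\|_{a'}\lesssim\|\psi\|_{a'}$.
By duality, $(k-L)^{-1}\Delta$ is bounded on $L^a$. The case $k=1$ proves the first claim.

With \eqref{Commut}, we also get $\|\nabla\cS W\|_a\lesssim\|\nabla W\|_a$.
If $\mathcal T$ is any of the operators $\mathrm{Id}$, $\cS$, $A_{i,j}$, $A_{i,j}\cS$, the Gagliardo-Nirenberg inequality then yields, for $n\in\mathbb Z$,
$$
\|\mathcal T\dot\Delta_nW\|_\infty\lesssim\|\mathcal T\dot\Delta_nW\|_6^{1/2}\|\nabla\mathcal T\dot\Delta_nW\|_6^{1/2}\lesssim2^{n/2}\|\dot\Delta_nW\|_6 .
$$
Summing over $n$ proves the second claim.
\end{proof}

We now build the projection modulo gradients.

\begin{lemma}\label{LemProj}
Let $U\in\mathcal C^\infty_c(\R^3)$ be a divergence free vector field. There is an admissible field $z$, depending linearly on $U$, such that
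$$
\rot z=\rot U,\qquad\dv(\gamma z)=0,\qquad z^3=\cS U^3 .
$$
It is orthogonal in $L^2_\gamma$ to every curl free field $Q\in L^2_\gamma$. In particular, $\|z\|_\gamma$ is the minimum of $\|U-Q\|_\gamma$ over such fields.
\end{lemma}

\begin{proof}
Let $\zeta:=\partial_3U^h-\nabla_hU^3$ and $\eta:=(1-L)^{-1}\zeta$, which belongs to every $H^n$. Define
$$
z^3:=\dv_h\eta,\qquad z^h:=\mathbb P_hU^h+\mathbb Q_h(x_3-\partial_3)\eta .
$$
This field is admissible. Since $\dv_h\zeta=-\Delta U^3$, we have $z^3=\cS U^3$.
Next, $\dv_hz^h=(x_3-\partial_3)z^3$, which means that $\dv(\gamma z)=0$.
Finally, $\rot_hz=\rot_hU$ and
$$
\partial_3z^h-\nabla_hz^3=\mathbb P_h\zeta+\mathbb Q_h(\eta+x_3\partial_3\eta-\Delta\eta)=\zeta ,
$$
so that $\rot z=\rot U$.

Let $Q=\nabla\varphi\in L^2_\gamma$ and $\varphi_k:=\max(-k,\min(\varphi,k))$.
There are cutoffs $0\le\chi_n\le1$ in $\mathcal C^\infty_c(\R^3)$ with $\chi_n\to1$ and $\|\nabla\chi_n\|_\gamma\to0$: take a logarithmic cutoff in $x_h$, times a sufficiently wide cutoff in $x_3$.
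We have $\langle z,\nabla(\chi_n\varphi_k)\rangle_\gamma=0$. Letting $n$ and then $k$ go to infinity gives $\langle z,Q\rangle_\gamma=0$.
\end{proof}

To such a field $U$ we attach the quantities
\begin{equation}\label{Defs}
\cE:=\|z\|_\gamma^2,\qquad\cD:=\|\nabla z\|_\gamma^2,\qquad z_0:=(\overline{z^h},0),\qquad\tilde z:=z-z_0,\qquad d:=\overline{\partial_3U^3}=\overline{x_3U^3}.
\end{equation}
The following lemma is the main point of the paper.

\begin{lemma}\label{LemFlux}
We have $\dv_hz_0=0$ and $\rot_hz_0=\overline{\rot_hU}$, as well as
\begin{equation}\label{Gap}
\|z_0\|_2^2+\|\tilde z\|_\gamma^2=\cE,\qquad
\|\nabla z_0\|_2+\|\nabla\tilde z\|_\gamma+\|x_3\tilde z\|_\gamma+\|\gamma^{1/2}\tilde z\|_{H^1}\lesssim\cD^{1/2}.
\end{equation}
Moreover, for $1<q<\infty$,
\begin{equation}\label{Flux}
|\langle z,U\cdot\nabla U\rangle_\gamma|\lesssim\cD^{1/2}\big\|h[U^3]\,(|z_0|+|\tilde z|)\big\|_\gamma+\|d\|_q\|z_0\|_{2q'}^2 .
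\end{equation}
\end{lemma}

\begin{proof}
The first two identities follow by integrating $\dv(\gamma z)=0$ and $\gamma\rot_hz=\gamma\rot_hU$ in $x_3$.
By orthogonality, we have the equality in \eqref{Gap} and $\|\nabla z_0\|_2^2+\|\nabla\tilde z\|_\gamma^2=\cD$.
By \eqref{Gauss},
$$
\|\tilde z^h\|_\gamma\le\|\partial_3z^h\|_\gamma,\qquad\|\tilde z^3\|_\gamma\le\|(x_3-\partial_3)z^3\|_\gamma=\|\dv_hz^h\|_\gamma .
$$
Hence $\|\tilde z\|_\gamma\lesssim\cD^{1/2}$, and \eqref{Hardy} completes the proof of \eqref{Gap}.

The field $P:=U-z$ is curl free, so that $U\cdot\nabla U=U\cdot\nabla z+z\cdot\nabla P+\frac12\nabla|P|^2$.
The last term is orthogonal to $z$. Integrating the first one by parts, we obtain $\langle z,U\cdot\nabla U\rangle_\gamma=\cB(z,z)$, where $\cB$ is the symmetric form
$$
\cB(X,X'):=\int_{\R^3}\Big(\frac12x_3U^3\,X\cdot X'+X\otimes X':\nabla P\Big)\gamma\,dx .
$$
Let us compute $\nabla P$. For $1\le j\le3$, we have $\partial_3P^j=\partial_jP^3=\partial_j(U^3-\cS U^3)$.
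At each height, $P^h$ is square integrable and curl free, so that $\partial_iP^j=A_{i,j}\dv_hP^h$ for $i,j\in\{1,2\}$.
As $U$ and $\gamma z$ are divergence free, this gives
\begin{equation}\label{Hess}
\gamma\,\partial_iP^j=-\gamma\,\partial_3A_{i,j}U^3+\partial_3\big(\gamma A_{i,j}\cS U^3\big),\qquad i,j\in\{1,2\}.
\end{equation}
One integration by parts in each of these terms shows that, for admissible $X$ and $X'$,
$$
|\cB(X,X')|\lesssim\int_{\R^3}h[U^3]\big(|\nabla X||X'|+|X||\nabla X'|+|x_3||X||X'|\big)\gamma\,dx .
$$
Now $\cB(z,z)=\cB(\tilde z,\tilde z+2z_0)+\cB(z_0,z_0)$.
By \eqref{Gap}, the first term is bounded by the first term of \eqref{Flux}.
For the second, we integrate \eqref{Hess} in $x_3$ and find
$$
\cB(z_0,z_0)=\int_{\R^2}\Big(\frac12|z_0|^2d-\sum_{i,j}z_0^iz_0^jA_{i,j}d\Big)dx_h .
$$
H\"older's inequality concludes the proof.
\end{proof}

The next lemma deals with the stretching term in the vorticity equation.

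\begin{lemma}\label{LemStretch}
Let $2<q\le3$, $\frac1r=\frac12+\frac1q$ and $\frac2q<\sigma<1$.
Let $\Omega\in\mathcal C_c^\infty(\R^3)$ be divergence free, let $\omega:=\Omega^3$, and assume that $G:=\gamma^{1/2}[\omega]^{r/2}$ belongs to $H^1$. Then
$$
\big|\langle[\omega]^{r-1},\Omega\cdot\nabla W\rangle_\gamma\big|\lesssim\|W\|_{\dot B^\sigma_{q,\infty}}\|\Omega\|_\gamma\|G\|_2^{\sigma-\frac2q}\|G\|_{H^1}^{1-\sigma}.
$$
The same holds for $\sigma=1$, with $\|\nabla W\|_q$ in place of the Besov norm.
\end{lemma}

\begin{proof}
Let $\alpha:=\frac2{r'}=1-\frac2q$, $\varphi:=[G]^\alpha=\gamma^{1/r'}[\omega]^{r-1}$ and $X:=\gamma^{1/r}\Omega$.
The quantity to estimate is $\int\varphi\,X\cdot\nabla W dx$.
Since $\dv X=-\frac{x_3}r\gamma^{1/r}\omega$ and $r<2$, we have $\|X\|_2+\|\dv X\|_2\lesssim\|\Omega\|_\gamma$.
As $\frac1{r'}+\frac12+\frac1q=1$ and $\|\varphi\|_{r'}=\|G\|_2^\alpha$, the case $\sigma=1$ is H\"older's inequality.

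Let $\sigma<1$ and $b:=\|W\|_{\dot B^\sigma_{q,\infty}}$.
The map $w\mapsto[w]^\alpha$ is $\alpha$-H\"older continuous, so that $\|\varphi(\cdot+y)-\varphi\|_{r'}\lesssim(|y|\,\|\nabla G\|_2)^\alpha$. Hence
$$
\|\Delta_j\varphi\|_{r'}\lesssim\min\big(\|G\|_2,2^{-j}\|G\|_{H^1}\big)^\alpha,\qquad j\ge-1 .
$$
On the other hand,
\begin{equation}\label{LowHigh}
\|\nabla\dot S_jW\|_q\lesssim2^{j(1-\sigma)}b,\qquad\|W-\dot S_jW\|_q\lesssim2^{-j\sigma}b .
\end{equation}
For $j\ge-1$, we write
$$
\int\Delta_j\varphi\,X\cdot\nabla W\,dx=\int\Delta_j\varphi\,X\cdot\nabla\dot S_jW\,dx-\int(W-\dot S_jW)\dv(X\Delta_j\varphi)\,dx .
$$
By the H\"older and Bernstein inequalities, this is at most $Cb\,\|\Omega\|_\gamma2^{j(1-\sigma)}\|\Delta_j\varphi\|_{r'}$.
Because $0<1-\sigma<\alpha$, we may sum over $j$, cutting the series at $2^j\simeq\|G\|_{H^1}/\|G\|_2$. This gives the result.
\end{proof}

The last lemma is a frequency splitting. Logarithmic splittings of this kind are classical; see \cite{GXZ} for a related use.

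\begin{lemma}\label{LemSplit}
Let $0<\kappa<1$ and let $W$ be a Schwartz function. One can write $W=W_1+W_2$, with Schwartz functions such that $\|W_1\|_3\le\kappa$ and such that $m:=\|W_2\|_{\dot B^{1/2}_{6,1}}$ satisfies either one of the following bounds:
\begin{itemize}
\item[(i)] $m^2\le C_\kappa\|W\|^p_{\dot B^{2/p}_{3,\infty}}$, if $2<p<\infty$;
\item[(ii)] $m^2\le C_\kappa\|W\|^2_{\dot B^1_{3,2}}\log N$, if $N\ge2$ and $\|W\|^2_{\dot B^{-1}_{\infty,\infty}}\le N$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $b$ be the norm of $W$ on the right-hand side, and let $p=2$ in case (ii).
We take $W_2:=\dot S_JW$. Since $\|W_1\|_3\lesssim2^{-2J/p}b$, we may choose $J$ so that $\|W_1\|_3\le\kappa$ and $2^{2J/p}\simeq b/\kappa$.
Let $c_j:=2^{j/2}\|\dot\Delta_jW\|_6$. Then $m\lesssim\sum_{j\le J}c_j$ and, by Bernstein's inequality, $c_j\lesssim2^j\|\dot\Delta_jW\|_3$.

In case (i), this gives $m\lesssim2^{J(1-2/p)}b\le C_\kappa b^{p/2}$.
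In case (ii), interpolation between $L^3$ and $L^\infty$ also gives $c_j\lesssim(2^jb\sqrt N)^{1/2}$.
Let $n\ge1$ be such that $2^n\simeq\sqrt N$. The indices $j\le J-n$ contribute at most $C_\kappa b$.
By the Cauchy-Schwarz inequality, the $n$ remaining ones contribute at most $Cb\sqrt n$.
\end{proof}

\section{Case of a compactly supported flow}

For $y\in\R$ and $t<s$, we set
$$
\lambda:=\sqrt{2(s-t)},\qquad\Phi_{s,y}(t,x):=\frac1\lambda\,\gamma\Big(\frac{x_3-y}\lambda\Big),
$$
so that $\partial_t\Phi_{s,y}+\Delta\Phi_{s,y}=0$.

\begin{theorem}\label{ThModel}
Let $0<T\le1$, and let $v$, $\varpi$, $f$ be supported in a fixed ball and satisfy
$$
\partial_tv+v\cdot\nabla v-\Delta v+\nabla\varpi=f,\qquad\dv v=0\qquad\text{on }]0,T[\times\R^3 .
$$
Assume that $f\in L^1(]0,T[,\mathcal C^1)$, that $v\in L^\infty(]0,T[,L^2)$, and that $v\in W^{1,1}(]0,T'[,H^n)$ for all $T'<T$ and all $n$.
If $v^3\in\mathcal K(]0,T[)$, then
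$$
M:=\sup_{y\in\R,\ 0<s\le2}\ \int_0^{\min(s,T)}\!\!\int_{\R^3}\Phi_{s,y}\,|\rot v|^2\,dx\,dt<\infty .
$$
\end{theorem}

The constants in this section may depend on the ball, on $v(0)$ and on $\|v\|_{L^\infty L^2}$, but never on $s$, $y$ or $t$.
We fix $s$ and $y$, and write $\Phi$ for $\Phi_{s,y}$. Notice that $\lambda\le2$. For $t<\min(s,T)$, let
$$
U(x):=\lambda v(t,\lambda x+ye_3),\qquad F(x):=\lambda^3f(t,\lambda x+ye_3),
$$
and let $z$, $\cE$, $\cD$, $z_0$, $\tilde z$, $d$ be attached to $U$ by Lemma \ref{LemProj} and \eqref{Defs}.
Since $\int\Phi|\rot v|^2dx=\lambda^{-2}\|\rot z\|_\gamma^2\le2\lambda^{-2}\cD$, it is enough to bound $\int\lambda^{-2}\cD\,dt$.
We also let $\phi(t):=\|f(t)\|_{\mathcal C^1}$, which is integrable.

\subsection*{The energy inequality}
The map $t\mapsto U$ is locally absolutely continuous in $L^2_\gamma$, and $U\mapsto z$ is a fixed linear contraction. Thus $\cE$ is locally absolutely continuous.
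Let $t$ be a time at which $\cE$ and $v$ are differentiable and the equation holds.
Let $Z$ be the field $z$ written in the original variables, and let $Q:=v(t)-Z$. By Lemma \ref{LemProj}, for $t'$ close to $t$,
$$
\cE(t')\le\int\Phi(t')\,|v(t')-Q|^2dx,
$$
with equality at $t'=t$. Hence
$$
\frac{d\cE}{dt}=\int\partial_t\Phi\,|Z|^2dx+2\int\Phi\,Z\cdot\big(\Delta v-v\cdot\nabla v-\nabla\varpi+f\big)dx .
$$
The fields $\nabla\varpi$ and $\Delta Q$ are curl free, hence orthogonal to $Z$ for the weight $\Phi$. Therefore the pressure disappears, and
$$
2\int\Phi\,Z\cdot\Delta v\,dx=2\int\Phi\,Z\cdot\Delta Z\,dx=\int\Delta\Phi\,|Z|^2dx-2\int\Phi\,|\nabla Z|^2dx .
$$
We use $\partial_t\Phi+\Delta\Phi=0$ and go back to the rescaled variables.
Since $\|F\|_\gamma\lesssim\lambda^2\phi$, Lemma \ref{LemFlux} gives
\begin{equation}\label{Energy}
\frac{\lambda^2}2\frac{d\cE}{dt}+\cD\lesssim\cD^{1/2}\big\|h[U^3]\,(|z_0|+|\tilde z|)\big\|_\gamma+\|d\|_q\|z_0\|_{2q'}^2+\lambda^2\phi\,\cE^{1/2}.
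\end{equation}
Moreover, $\cE(0)\le\int\Phi(0)|v(0)|^2dx\le C$.

\subsection*{Case (C)}
Let $b:=\|U^3\|_q=\lambda^{2/p}\|v^3(t)\|_q$ and $\frac1\ell:=\frac12-\frac1q$.
By Lemma \ref{LemOU} and \eqref{Defs}, we have $\|h[U^3]\|_q+\|d\|_q\lesssim b$.
By \eqref{Gap} and the Gagliardo-Nirenberg inequalities in dimensions three and two,
$$
\|\gamma^{1/2}\tilde z\|_\ell\lesssim\cE^{\frac1p}\cD^{\frac12-\frac1p},\qquad
\|\gamma^{1/2}z_0\|_\ell\lesssim\|z_0\|_\ell\lesssim\cE^{\frac1\ell}\cD^{\frac12-\frac1\ell},\qquad
\|z_0\|_{2q'}^2\lesssim\cE^{\frac1{q'}}\cD^{1-\frac1{q'}}.
$$
We insert these bounds in \eqref{Energy} and apply Young's inequality. As $q'<\ell<p$, we get
\begin{equation}\label{CaseC}
\frac{d\cE}{dt}+\lambda^{-2}\cD\le C\big(\lambda^{-2}b^p+\lambda^{-2}b^{q'}+\phi\big)(1+\cE).
\end{equation}
The function $\lambda^{-2}b^p=\|v^3\|_q^p$ is integrable, because $L^{p,q'}\subset L^p$.
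By the Hardy-Littlewood rearrangement inequality,
$$
\int_0^{\min(s,T)}\lambda^{-2}b^{q'}dt=C\int_0^{\min(s,T)}(s-t)^{\frac{q'}p-1}\|v^3(t)\|_q^{q'}dt\le C\|v^3\|_{L^{p,q'}L^q}^{q'} .
$$
Gr\"onwall's lemma proves Theorem \ref{ThModel} in case (C).
The term $b^{q'}$ in \eqref{CaseC}, which is due to $z_0$, is the only reason why $v^3\in L^pL^q$ is not enough here.

\subsection*{Cases (A) and (B): the vorticity inequality}
In case (A), we set $p=2$, $q=3$, $\sigma=1$ and $b:=\|U^3\|_{\dot B^1_{3,2}}$, so that $\|\nabla U^3\|_3\lesssim b$.
In case (B), the condition $2<p<4$ means that $\max(\frac13,1-\frac2p)<\frac13(2-\frac2p)$.
By the Besov embeddings, we may therefore increase $q$ within its allowed range so that $\sigma<1$. We then set $b:=\|U^3\|_{\dot B^\sigma_{q,\infty}}$.
In both cases,
\begin{equation}\label{Exponents}
\sigma>\frac2q,\qquad\sigma\ge\frac2p,\qquad\lambda^{-2}b^p\le\beta(t),
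\end{equation}
where $\beta\in L^1(]0,T[)$ is a multiple of the $p$-th power of the Besov norm of $v^3(t)$.

Let $\frac1r:=\frac12+\frac1q$, so that $1<r\le\frac65$. Let $\Omega:=\rot U$, $\omega:=\Omega^3$, $g:=[\omega]^{r/2}$, $G:=\gamma^{1/2}g$ and
$$
Y:=\|\omega\|_{L^r_\gamma},\qquad\cH:=Y^2+Y^{2-r}\|\nabla g\|_\gamma^2 .
$$
In the original variables, $Y^r=\lambda^{2r-2}\int\Phi\,|\rot_hv|^rdx$, and $w:=\rot_hv$ solves
$$
\partial_tw+v\cdot\nabla w-\Delta w=\rot v\cdot\nabla v^3+\rot_hf .
$$
We perform the $L^r$ energy estimate with the weight $\Phi$: we multiply by $\Phi\,w(w^2+\varepsilon^2)^{\frac r2-1}$, integrate, and let $\varepsilon$ go to $0$.
Since $\lambda^2\frac d{dt}\lambda^{2r-2}=-(2r-2)\lambda^{2r-2}$, we find, for almost every $t$,
$$
\frac{\lambda^2}r\frac{dY^r}{dt}+\frac2{r'}Y^r+\frac{4(r-1)}{r^2}\|\nabla g\|_\gamma^2
\le-\frac1r\int x_3U^3G^2dx+\big\langle[\omega]^{r-1},\Omega\cdot\nabla U^3+\rot_hF\big\rangle_\gamma .
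$$
By \eqref{Hardy},
\begin{equation}\label{GBound}
\|G\|_2^2=Y^r,\qquad Y^{2-r}\big(\|x_3G\|_2^2+\|G\|_{H^1}^2\big)\lesssim\cH .
\end{equation}
We also have $\|\Omega\|_\gamma^2\le2\cD$. Thus Lemma \ref{LemStretch} gives
$$
Y^{2-r}\big|\langle[\omega]^{r-1},\Omega\cdot\nabla U^3\rangle_\gamma\big|\lesssim b\,\cD^{\frac12}Y^\sigma\cH^{\frac{1-\sigma}2}\le b\,\cD^{\frac12}Y^{\frac2p}\cH^{\frac12-\frac1p},
$$
where we used $Y^2\le\cH$ and $\sigma\ge\frac2p$.
Finally, $\|\rot_hF\|_{L^r_\gamma}\lesssim\lambda^2\phi$ and $Y(0)\le C$, because $\lambda\le2$.
Multiplying the $L^r$ estimate by $Y^{2-r}$, we obtain, for some $c>0$,
\begin{equation}\label{Vort}
\frac{\lambda^2}2\frac{dY^2}{dt}+c\,\cH\lesssim Y^{2-r}\|x_3G\|_2\|U^3G\|_2+b\,\cD^{\frac12}Y^{\frac2p}\cH^{\frac12-\frac1p}+\lambda^2\phi\,Y .
\end{equation}

\subsection*{Cases (A) and (B): the coupled estimate}
Let $\cE_*:=\cE+Y^2$ and $\cD_*:=\cD+\cH$.
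The field $z_0$ is divergence free, square integrable and has vorticity $\overline\omega$.
The two-dimensional Biot-Savart law and Jensen's inequality give $\|z_0\|_q\lesssim\|\overline\omega\|_r\le Y\le\cH^{1/2}$. Consequently,
\begin{equation}\label{Sobolev}
\|z_0\|_a\lesssim\|z_0\|_q^{q/a}\|\nabla z_0\|_2^{1-q/a}\lesssim\cD_*^{1/2}\qquad\text{for }q\le a<\infty .
\end{equation}
Since $q\le3$, this applies to $a=6$ and to $a=2q'$.

We first bound the term of \eqref{Energy} containing $d$.
We have $\|d\|_q\lesssim b$. In case (A), this follows from $\|\partial_3U^3\|_3\lesssim b$.
In case (B), it follows from \eqref{LowHigh} and from $d=\overline{\partial_3\dot S_0U^3}+\overline{x_3(U^3-\dot S_0U^3)}$.
Next, $\|z_0\|_{2q'}^2$ is bounded both by $C\cD_*$ and by $C\cE^{1/q'}\cD_*^{1-1/q'}$.
As $p>q'$, a geometric mean of these two bounds yields
$$
\|d\|_q\|z_0\|_{2q'}^2\lesssim b\,\cE_*^{\frac1p}\cD_*^{1-\frac1p}.
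$$

For the other terms, we split $U^3=W_1+W_2$ as in Lemma \ref{LemSplit}. By Lemma \ref{LemOU},
$$
|U^3|\le h[U^3]\le h[W_1]+h[W_2],\qquad\|h[W_1]\|_3\lesssim\kappa,\qquad\|h[W_2]\|_\infty\lesssim m .
$$
By \eqref{Gap} and \eqref{Sobolev}, the function $\gamma^{1/2}(|z_0|+|\tilde z|)$ has norm at most $C\cE^{1/2}$ in $L^2$ and at most $C\cD_*^{1/2}$ in $L^6$.
Using also \eqref{GBound}, we infer that
$$
\cD^{1/2}\big\|h[U^3]\,(|z_0|+|\tilde z|)\big\|_\gamma+Y^{2-r}\|x_3G\|_2\|U^3G\|_2\lesssim\kappa\,\cD_*+m\,\cE_*^{1/2}\cD_*^{1/2}.
$$
We add \eqref{Energy} and \eqref{Vort}, fix $\kappa$ small enough and apply Young's inequality. This gives
\begin{equation}\label{Coupled}
\frac{d\cE_*}{dt}+c\,\lambda^{-2}\cD_*\le C\big(\lambda^{-2}m^2+\beta+\phi\big)(1+\cE_*).
\end{equation}

In case (B), we have $\dot B^\sigma_{q,\infty}\hookrightarrow\dot B^{2/p}_{3,\infty}$.
Lemma \ref{LemSplit} (i) and \eqref{Exponents} give $\lambda^{-2}m^2\lesssim\beta$, and Gr\"onwall's lemma concludes.

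In case (A), let $N(t)$ be the supremum of $2+\cE_*(t)$ over all $y\in\R$ and $s\in\,]t,2]$.
This function is lower semicontinuous, and it is locally bounded on $[0,T[$ because $\cE_*\lesssim\|v\|_{\mathcal C^1}^2$.
We claim that
\begin{equation}\label{Morrey}
\|\dot\Delta_jv(t)\|_\infty\lesssim2^jN(t)^{1/2}\qquad\text{for all }j\in\mathbb Z .
\end{equation}
For $j<0$, this follows from Bernstein's inequality and the $L^2$ bound on $v$.
For $j\ge0$, let $V(x):=2^{-j}v(t,2^{-j}x)$.
By the Biot-Savart law, $\dot\Delta_0V=K*\rot V$ for a fixed Schwartz matrix $K$.
Let $(\psi(\cdot-k))_{k\in\mathbb Z^3}$ be a smooth, compactly supported partition of unity.
Choosing $s$ so that $\lambda=2^{-j}$, and $y=2^{-j}k_3$, we see that $\rot V$ is the curl of a field whose $L^2$ norm on the support of $\psi(\cdot-k)$ is at most $CN(t)^{1/2}$.
An integration by parts in each piece gives
$$
|\dot\Delta_0V(x)|\lesssim\sum_k(1+|x-k|)^{-4}N(t)^{1/2}\lesssim N(t)^{1/2},
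$$
which is \eqref{Morrey}.

By scaling invariance, $\|U^3\|^2_{\dot B^{-1}_{\infty,\infty}}\lesssim N$, and Lemma \ref{LemSplit} (ii) gives $\lambda^{-2}m^2\lesssim\beta\log N$.
Integrating \eqref{Coupled}, we get
$$
\cE_*(t)+c\int_0^t\lambda^{-2}\cD_*\,dt'\le C+C\int_0^t(\beta+\phi)\,N\log N\,dt' .
$$
The right-hand side depends neither on $s$ nor on $y$, so it also bounds $N(t)$, up to a change of $C$.
By Osgood's lemma, $N$ is bounded on $[0,T[$. The same inequality then bounds $\int\lambda^{-2}\cD_*\,dt$, and the proof of Theorem \ref{ThModel} is complete.

\section{Local case}

Let $Q_\rho(t,x):=\,]t-\rho^2,t[\times B(x,\rho)$. We use two facts on suitable weak solutions.
\begin{itemize}
\item[(R1)] If $\rho^{-2}\int_{Q_\rho}(|u|^3+|\pi|^{3/2})$ is less than an absolute constant, then $u$ is bounded on $Q_{\rho/2}$. The set $\Sigma$ of singular points is relatively closed, and its one-dimensional Hausdorff measure is zero \cite{CKN,Lin}.
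\item[(R2)] If $\rho^{-1}\|\rot u\|_{L^{4/3}_tL^2_x(Q_\rho(t,x))}\to0$ as $\rho\to0$, then $(t,x)$ is regular.
\end{itemize}
The second fact is a special case of \cite[Theorem 1.1 (iii)]{GKT}.
The proof given there produces the smallness condition of (R1) at some scale.
That condition is stable under small translations of the cylinder, so that $u$ is indeed bounded in a full neighbourhood of $(t,x)$.

Theorem \ref{ThLocal} is contained in the following statement, in which the assumption only concerns the past.

\begin{theorem}\label{ThPast}
Let $(u,\pi)$ be a suitable weak solution in a neighbourhood of $(t_0,x_0)$.
Assume that, for some $R>0$, we have $\chi u^3\in\mathcal K(]t_0-R^2,t_0[)$ for every $\chi\in\mathcal C^\infty_c(B(x_0,R))$. Then $(t_0,x_0)$ is regular.
\end{theorem}

\begin{proof}
The localisation follows Neustupa and Penel \cite{NP}.
We may assume that $R\le1$ and that the closure of $Q_R(t_0,x_0)$ lies in the domain of the solution.
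Suppose that $(t_0,x_0)\in\Sigma$.
By (R1), the part of $\Sigma$ in this closed cylinder has compact images of measure zero under the maps $(t,x)\mapsto|x-x_0|$ and $(t,x)\mapsto t$.
Thus there are $0<R_1<R_2<R$ and $t_1\in\,]t_0-R^2,t_0[$ such that $\Sigma$ meets neither $[t_1,t_0]\times\overline{\mathcal A}$ nor $\{t_1\}\times\overline B(x_0,R_2)$, where $\mathcal A:=\{R_1<|x-x_0|<R_2\}$.
Translating time, we assume that $t_1=0$.
Let $T\in\,]0,t_0]$ be the first positive time at which $\Sigma$ meets $\overline B(x_0,R_2)$, and let $(T,x_*)$ be a corresponding singular point. Then $|x_*-x_0|<R_1$.

Near a regular point, $u$ belongs to $L^\infty\mathcal C^n$ for all $n$.
The equation $-\Delta\pi=\dv\dv(u\otimes u)$ and \eqref{NS} then show that $\pi$ and $\partial_tu$ belong to $L^{3/2}\mathcal C^n$ near this point.
This applies on $[0,T]\times\overline{\mathcal A}$, and on $[0,T']\times\overline B(x_0,R_2)$ for every $T'<T$.

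Let $\chi\in\mathcal C^\infty_c(B(x_0,R_2))$ be equal to $1$ near $\overline B(x_0,R_1)$.
The function $u\cdot\nabla\chi$ has zero mean and is compactly supported in $\mathcal A$.
The Bogovski\u{\i} operator \cite[Section III.3]{Galdi} provides a field $u_c$, supported in $\overline{\mathcal A}$, such that $\dv u_c=u\cdot\nabla\chi$ and $u_c\in W^{1,\frac32}(]0,T[,H^n)$ for all $n$. Let
$$
v:=\chi u-u_c,\qquad\varpi:=\chi\pi,\qquad f:=\partial_tv+v\cdot\nabla v-\Delta v+\nabla\varpi .
$$
The force $f$ is supported in $\overline{\mathcal A}$, hence belongs to $L^1(]0,T[,\mathcal C^1)$.
All the assumptions of Theorem \ref{ThModel} are satisfied, and $v=u$ near $x_*$.

We apply this theorem with $y$ equal to the height of $x_*$, and write $Q_\rho$ for $Q_\rho(T,x_*)$, with $\rho$ small.
For $s=T+\rho^2$, we have $\Phi_{s,y}\gtrsim\rho^{-1}$ on $Q_\rho$, so that
$$
\rho^{-1}\int_{Q_\rho}|\rot u|^2\,dx\,dt\le CM .
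$$
Let now $s=T$ and $0<\theta<1$. On $Q_\rho^\theta:=Q_\rho\cap\{t<T-\theta\rho^2\}$, we have $\Phi_{T,y}\ge c_\theta\rho^{-1}$.
Since $\Phi_{T,y}|\rot v|^2$ is integrable on $]0,T[\times\R^3$, it follows that
$$
\rho^{-1}\int_{Q^\theta_\rho}|\rot u|^2\,dx\,dt\to0\qquad\text{as }\rho\to0 .
$$
H\"older's inequality in time, on $Q_\rho^\theta$ and on $Q_\rho\setminus Q_\rho^\theta$, then gives
$$
\limsup_{\rho\to0}\ \rho^{-1}\|\rot u\|_{L^{4/3}_tL^2_x(Q_\rho)}\le C\theta^{1/4}M^{1/2}.
$$
As $\theta$ is arbitrary, (R2) shows that $(T,x_*)$ is regular, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThGlobal}]
For almost every $t_1\in\,]T_1,T_2[$, we have $u(t_1)\in H^1$ and the energy inequality holds from $t_1$.
By weak-strong uniqueness, $u$ coincides with the strong solution issued from $u(t_1)$, which is smooth on its maximal interval $]t_1,T^*[$.
It is enough to prove that $T^*\ge T_2$.

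Suppose that $T^*<T_2$. Let $(\hat u,\hat\pi)$ be a suitable Leray solution issued from $u(t_1)$. It coincides with $u$ on $[t_1,T^*[$.
By Theorem \ref{ThPast}, every point $(T^*,x)$ is regular for $\hat u$.
If $\mathbb X=\R$, then $|\hat u|^3+|\hat\pi|^{3/2}$ is integrable on $]t_1,T^*[\times\R^3$. Hence (R1) bounds $\hat u$ uniformly for $|x|$ large and $t<T^*$ close to $T^*$.
In both cases, compactness shows that $u$ is bounded on $]T^*-\delta,T^*[\times\mathbb X^3$ for some $\delta>0$.
By the standard Serrin criterion, this contradicts the maximality of $T^*$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BCD} H. Bahouri, J.-Y. Chemin, R. Danchin, \emph{Fourier analysis and nonlinear partial differential equations}, Springer, 2011.

\bibitem{CKN} L. Caffarelli, R. Kohn, L. Nirenberg, Partial regularity of suitable weak solutions of the Navier-Stokes equations, \emph{Comm. Pure Appl. Math.} 35 (1982), 771--831.

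\bibitem{CW} D. Chae, J. Wolf, On the Serrin-type condition on one velocity component for the Navier-Stokes equations, \emph{Arch. Ration. Mech. Anal.} 240 (2021), 1323--1347.

\bibitem{CZ} J.-Y. Chemin, P. Zhang, On the critical one component regularity for 3-D Navier-Stokes system, \emph{Ann. Sci. \'Ec. Norm. Sup\'er.} 49 (2016), 131--167.

\bibitem{CZZ} J.-Y. Chemin, P. Zhang, Z. Zhang, On the critical one component regularity for 3-D Navier-Stokes system: general case, \emph{Arch. Ration. Mech. Anal.} 224 (2017), 871--905.

\bibitem{Galdi} G. P. Galdi, \emph{An introduction to the mathematical theory of the Navier-Stokes equations}, second edition, Springer, 2011.

\bibitem{GWX} Guo, Wang, Xiong, A critical Chemin-Lerner regularity criterion via one velocity component for the three-dimensional Navier-Stokes equations, preprint (2026), as reported in \cite{GXZ}.

\bibitem{GXZ} M. Guo, S. Xiong, C. Zhao, A critical one-component regularity criteria for the three-dimensional Navier-Stokes equations, arXiv:2609.34637.

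\bibitem{GKT} S. Gustafson, K. Kang, T.-P. Tsai, Interior regularity criteria for suitable weak solutions of the Navier-Stokes equations, \emph{Comm. Math. Phys.} 273 (2007), 161--176.

\bibitem{HLLZ} B. Han, Z. Lei, D. Li, N. Zhao, Sharp one component regularity for Navier-Stokes, \emph{Arch. Ration. Mech. Anal.} 231 (2019), 939--970.

\bibitem{KN} K. Kang, D. D. Nguyen, Local regularity criteria in terms of one velocity component for the Navier-Stokes equations, \emph{J. Math. Fluid Mech.} 25 (2023).

\bibitem{LSU} O. A. Ladyzhenskaya, V. A. Solonnikov, N. N. Ural'tseva, \emph{Linear and quasilinear equations of parabolic type}, American Mathematical Society, 1968.

\bibitem{Leray} J. Leray, Sur le mouvement d'un liquide visqueux emplissant l'espace, \emph{Acta Math.} 63 (1934), 193--248.

\bibitem{Levy} G. L\'evy, On an anisotropic Serrin criterion for weak solutions of the Navier-Stokes equations, arXiv preprint (2017).

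\bibitem{Lin} F. Lin, A new proof of the Caffarelli-Kohn-Nirenberg theorem, \emph{Comm. Pure Appl. Math.} 51 (1998), 241--257.

\bibitem{LYZ} W. Luo, Z. Yin, P. Zheng, On the critical one components regularity for the 3-D Navier-Stokes system in $L^p_T(\dot B^{\frac12+\frac2p}_{2,\infty})$ spaces, arXiv:2607.01587.

\bibitem{MPRS} G. Metafune, J. Pr\"uss, A. Rhandi, R. Schnaubelt, The domain of the Ornstein-Uhlenbeck operator on an $L^p$-space with invariant measure, \emph{Ann. Sc. Norm. Super. Pisa Cl. Sci.} (5) 1 (2002), 471--485.

\bibitem{Neustupa} J. Neustupa, A contribution to the theory of regularity of a weak solution to the Navier-Stokes equations via one component of velocity and other related quantities, \emph{J. Math. Fluid Mech.} 20 (2018), 1249--1267.

\bibitem{NP} J. Neustupa, P. Penel, Regularity of a suitable weak solution to the Navier-Stokes equations as a consequence of regularity of one velocity component, in \emph{Applied nonlinear analysis}, Kluwer/Plenum, 1999, 391--402.

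\bibitem{Serrin} J. Serrin, On the interior regularity of weak solutions of the Navier-Stokes equations, \emph{Arch. Ration. Mech. Anal.} 9 (1962), 187--195.

\bibitem{WWZ} W. Wang, D. Wu, Z. Zhang, Scaling-invariant Serrin criterion via one velocity component for the Navier-Stokes equations, \emph{Ann. Inst. H. Poincar\'e C Anal. Non Lin\'eaire} 41 (2024), 159--185.

\bibitem{Wolf1} J. Wolf, A regularity criterion of Serrin-type for the Navier-Stokes equations involving the gradient of one velocity component, \emph{Analysis (Berlin)} 35 (2015), 259--292.

\bibitem{Wolf2} J. Wolf, On the local regularity of suitable weak solutions to the generalized Navier-Stokes equations, \emph{Ann. Univ. Ferrara} 61 (2015), 149--171.

\end{thebibliography}

\end{document}
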